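\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4,parskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Ad}{\mathbb{S}}
\newcommand{\SL}{\mathop{\rm SL}\nolimits}
\newcommand{\PSL}{\mathop{\rm PSL}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Modular forms of higher weight and Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
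We construct a Calabi--Yau variety over $\Q$, with canonical singularities, for each known eigenform of level one with rational eigenvalues. We do the same for the newforms of levels $4$, $6$ and $8$ that are determined by their Atkin--Lehner signs. This answers the question of Mazur and van Straten for these forms, whose weights go up to $50$. In every weight we also realize the tensor product of all eigenforms of level one in a Calabi--Yau variety. The proofs iterate Inose's pencil.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A newform of weight $2$ with rational eigenvalues belongs to an elliptic curve over $\Q$, by the work of Eichler and Shimura. In higher weight, Deligne \cite{De} found the Galois representations in the cohomology of Kuga--Sato varieties. Mazur and van Straten asked for a closer analogue of the elliptic curve: is every newform of weight $k$ with rational eigenvalues associated to a Calabi--Yau variety of dimension $k-1$ over $\Q$? (See \cite[Question 7.1]{HKS} and \cite{PR}.)

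Elkies and Sch\"utt \cite{ES} settled the case $k=3$ under the extended Riemann hypothesis. There all forms have complex multiplication (CM). CM forms of higher weight were realized by Cynk--Hulek \cite{CH} and Cynk--Sch\"utt \cite{CS}. Without CM there are many examples in weight $4$ \cite{Me}, a few in weight $6$ \cite{CH,Lo}, and those of Paranjape and Ramakrishnan \cite{PR}. The latter reach Ramanujan's form $\Delta$, whose Kuga--Sato variety is itself birational to a Calabi--Yau variety. This method ends with $\Delta$, because the Kuga--Sato varieties of level one and weight $k>12$ have Kodaira dimension one \cite{BF}. We know of no form without CM of weight above $12$ that has been realized.

In this paper we replace Kuga--Sato varieties by suitable images under rational maps. As in \cite{PR}, Calabi--Yau varieties may have mild singularities; the definitions are in Section \ref{s:CY}.

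\begin{Theorem}\label{thm1}
Let $f$ be a newform of even weight $k\geq4$ on $\Gamma_0(N)$. Assume that
\begin{enumerate}
\item[(a)] $N\in\{1,4,6,8\}$, and no other newform has the same weight, level and Atkin--Lehner signs; or
\item[(b)] $X_0(N)/w_N$ has genus zero, and $f$ spans an eigenspace of $w_N$ on $S_k(\Gamma_0(N))$.
\end{enumerate}
Then $f$ and each of its quadratic twists is associated to a Calabi--Yau variety of dimension $k-1$ over $\Q$.
\end{Theorem}

In level one these are the forms of weights $12,16,18,20,22,26$. Maeda's conjecture implies that no other eigenform of level one has rational eigenvalues, so it makes our answer complete in that level. According to the table of Roberts \cite{Ro}, case (a) covers $6+6+47+8=67$ newforms. Roberts conjectures that up to twisting there are exactly $32$ rational newforms without CM of weight at least $28$. Theorem \ref{thm1} realizes $21$ of them, including the one of weight $50$, which is the largest weight on his list.

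Our second theorem holds in every weight and needs no rationality assumption. In weight $2$, a variety with trivial canonical bundle is attached to all eigenforms of a given level at once. It is the Jacobian of the modular curve, and its middle cohomology contains the tensor product of their motives. We find such a variety for level one.

\begin{Theorem}\label{thm2}
Let $f_1,\dots,f_g$ be the normalized eigenforms in $S_k(\SL_2(\Z))$, where $g\geq1$. There is a Calabi--Yau variety of dimension $g(k-1)$ over $\Q$ that realizes $f_1\otimes\dots\otimes f_g$. That is, its holomorphic volume form lies in a direct summand of rank $2^g$ of the middle cohomology, with Galois representation $\varrho_{f_1}\otimes\dots\otimes\varrho_{f_g}$ and Frobenius traces $\det(T_p\mid S_k(\SL_2(\Z)))$.
\end{Theorem}

All our varieties are explicit elliptic fibrations with section over rational varieties. In particular they carry the involution with rational quotient that is asked for in \cite{PR}. We do not claim that they have crepant resolutions or that they are rigid. The question of Mazur and van Straten remains open in general, for instance for the other eleven forms of weight at least $28$, which have level $2$.

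The starting point is Inose's elliptic K3 surface attached to two elliptic curves \cite{In}. Since it is elliptic, the construction can be applied again to its generic fibre. Iterating it over a modular curve, we only ever adjoin variables of weight divisible by $24$. Such variables do not see the elliptic points, and this allows us to absorb the zeros of $f$ there. On the level of periods, Inose's construction is the product formula for Legendre functions. Formulas of this kind are studied in \cite{GMRS,KO}, and other iterated elliptic constructions in \cite{DM}.

Sections \ref{s:CY} and \ref{s:forms} collect what we need on Calabi--Yau varieties and modular forms. Section \ref{s:Inose} reviews Inose's pencil, and Section \ref{s:tech} explains the iteration. It is applied to the K3 families of Section \ref{s:fam} to prove Theorem \ref{thm1} in Section \ref{s:proof1}. Section \ref{s:sym} gives a version that is symmetric in the elliptic curves, from which we deduce Theorem \ref{thm2} in Section \ref{s:proof2}.

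\section{Calabi--Yau varieties}
\label{s:CY}

A \emph{Calabi--Yau variety} of dimension $n$ over $\Q$ is a geometrically integral normal projective variety $X$ with Gorenstein canonical singularities, such that $\omega_X\cong\OO_X$ and $H^i(X,\OO_X)=0$ for $0<i<n$. A tilde denotes a smooth projective model over $\Q$. Thus $h^{n,0}(\tilde X)=1$.

By a \emph{realization} we mean a rational Hodge structure $M$ together with an action of $\mathrm{Gal}(\bar\Q/\Q)$ on $M\otimes\Q_\ell$ for each $\ell$. Morphisms have to respect all these structures. We say that $X$ \emph{realizes} $M$ if $H^n(\tilde X,\Q)$ has a direct summand $T\cong M$ with $H^{n,0}(\tilde X)\subset T_\C$. A newform $f=\sum a_nq^n$ is \emph{associated} to $X$ if $X$ realizes some $M$ of rank two on which the geometric Frobenius at $p$ has trace $a_p$ for almost all $p$. For a K3 surface, $T$ is then the transcendental part of $H^2$, as in \cite{ES}.

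\begin{Lemma}\label{Lem:split}
Let $X$ be a Calabi--Yau variety of dimension $n$ and $M$ a simple realization. If a morphism $\pi:H^n(\tilde X,\Q)\to M$ is nonzero on $H^{n,0}$, then $X$ realizes $M$.
\end{Lemma}

\emph{Proof:}
The map $\pi$ is surjective, and its kernel has no part of type $(n,0)$ or $(0,n)$. Hence the orthogonal complement $T$ of the kernel under cup product contains $H^{n,0}$. By Poincar\'e duality $T\cong M^\vee(-n)$ is simple. So the nonzero map $\pi|_T$ is an isomorphism.
\qed

We write elliptic curves as
\[
E(a,b):\;\; 3y^2=x^3-3ax+2b,\qquad d=b^2-a^3\neq0,\qquad \omega=dx/y.
\]
Passing to $(c^2a,c^3b)$ is the quadratic twist by $c$, and it multiplies $\omega$ by $c^{-1/2}$. The curve $E(E_4(\tau),E_6(\tau))$ is $\C/(\Z+\Z\tau)$. It has $d=-1728\Delta$, and $\omega$ is a constant multiple of the standard differential.

\begin{Lemma}\label{Lem:CY}
Let $S$ be a geometrically integral projective Gorenstein variety over $\Q$ with $H^i(S,\OO_S)=0$ for $i>0$. Let $a\in H^0(S,\omega_S^{-4})$ and $b\in H^0(S,\omega_S^{-6})$ with $b^2\neq a^3$, and let $X\to S$ be the Weierstrass model of $E(a,b)$. Then $\omega_X$ is generated by $\Omega_X=\theta\wedge dx/y$, where $\theta$ is the local generator of $\omega_S$ used to write $a,b$ as functions. If $\Omega_X$ is square integrable, then $X$ is a Calabi--Yau variety.
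\end{Lemma}

\emph{Proof:}
The variety $X$ is a divisor in a $\PP^2$-bundle over $S$, flat over $S$ with geometrically integral fibres. Hence it is geometrically integral and Gorenstein, and adjunction gives the first claim. The direct images of $\OO_X$ are $\OO_S$ in degree $0$ and $\omega_S$ in degree $1$. By Serre duality on $S$, the groups $H^i(X,\OO_X)$ vanish for $0<i<\dim X$.

Let $\nu:\tilde X\to X$ be a resolution. A square integrable top form on $\tilde X$ is regular, so $\nu_*\omega_{\tilde X}=\omega_X$. Grauert--Riemenschneider vanishing and duality give $R\nu_*\OO_{\tilde X}=\OO_X$. Thus $X$ is normal, and its singularities are canonical because $\Omega_X$ has no poles on $\tilde X$.
\qed

\section{Newforms and Fuchsian groups}
\label{s:forms}

Let $\Gamma\subset\PSL_2(\mathbb R)$ be one of the following groups:
\begin{itemize}
\item $\Gamma_0^+(N)=\langle\Gamma_0(N),w_N\rangle$, when it has genus zero;
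\item the normalizer $\Gamma_6^*$ of a maximal order in the quaternion algebra of discriminant $6$. This is the triangle group $(2,4,6)$, see \cite{El}.
\end{itemize}
The compactified quotient of the upper half plane has a canonical model $C$ over $\Q$. It has a rational cusp or a rational elliptic point, so $C\cong\PP^1_\Q$. We fix a coordinate $z$ and write $z'=dz/d\tau$.

Let $e_P\in\{1,2,3,4,6,\infty\}$ be the order of the stabilizer over $P\in C$, and put $R=\sum(1-1/e_P)P$. This divisor is defined over $\Q$, and $12R$ is integral. Elements of $w_N\Gamma_0(N)$ have trace in $\sqrt N\,\Z$. Hence $e_P=4$ occurs only for $\Gamma_6^*$ and for the triangle group $\Gamma_0^+(2)$ of type $(2,4,\infty)$. For all other groups $6R$ is integral.

For $s\in\Z$, the sheaf of holomorphic modular forms of weight $2s$ is
\[
\M_s=\omega_C^{s}(\lfloor sR\rfloor),
\]
a form $F$ corresponding to $F(\tau)(d\tau)^s$. On modular curves we use $dq/q$ instead of $d\tau$, so that forms with rational coefficients are defined over $\Q$. There are multiplication maps $\M_r\otimes\M_s\to\M_{r+s}$, which are isomorphisms if $sR$ is integral.

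\begin{Lemma}\label{Lem:group}
Let $f$ be as in Theorem \ref{thm1}. There are a group $\Gamma$ as above and a character $\chi:\Gamma\to\{\pm1\}$ such that $f$ corresponds to a generator of $S_k(\Gamma,\chi)$. Moreover there is a Galois cover $X'\to C$, defined over $\Q$, on which $\chi$ becomes trivial and the eigenvalues of $f$ occur with multiplicity one. Here $X'$ is $X_0(N)$ or the Shimura curve of discriminant $6$.
\end{Lemma}

\emph{Proof:}
In case (b), which includes $N=1$, take $\Gamma=\Gamma_0^+(N)$.

For $N=6$ in case (a), the Jacquet--Langlands correspondence identifies $S_k^{\rm new}(\Gamma_0(6))$ with the forms of weight $k$ on the Shimura curve. It preserves Hecke eigenvalues and reverses the Atkin--Lehner signs. So we take $\Gamma=\Gamma_6^*$.

For $N=4$ or $8$, consider the group generated by $\Gamma_0(N)$, $w_N$ and $\tau\mapsto\tau+\frac12$. In the variable $2\tau$ it is $\Gamma_0^+(N/4)$. Newforms of level $N$ satisfy $f(\tau+\frac12)=-f(\tau)$. Conversely, an eigenvector of $w_N$ with this property is orthogonal to the forms $F(2\tau)$ with $F$ of level $N/2$, and to their images under $w_N$. These forms span the old space. Hence $S_k(\Gamma,\chi)$ is an eigenspace of $w_N$ on the new space.
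\qed

From now on $k=2m+2$, and $f$ also denotes the generator of $S_k(\Gamma,\chi)$.

\begin{Lemma}\label{Lem:psi}
A nonzero constant multiple $h$ of $f^2/z'^{\,k}$ lies in $\Q(z)$, and
\[
\psi=h^{-1}(dz)^{-k}\in H^0(C,\omega_C^{-2}\otimes\M_{-2m}).
\]
\end{Lemma}

\emph{Proof:}
Suppose that $f$ vanishes to order at least $e_P$ over a point $P$, or to order greater than $1$ at a cusp $P$. Multiplying $f$ by a function on $\PP^1$ whose only pole is a simple pole at $P$ gives a second element of $S_k(\Gamma,\chi)$. This is impossible. So if $z_P$ is a local coordinate at $P$, then $z_P'/f$ is holomorphic. Since $\psi$ is a constant times $(z_P'/f)^2(d\tau)^{-2m}(dz_P)^{-2}$, it is a regular section.

For modular curves, rationality follows from the $q$-expansion of $f^2$. For $\Gamma_6^*$, the divisor of $\psi$ as a rational differential is supported on the three elliptic points, and these are rational.
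\qed

\section{Inose's pencil}
\label{s:Inose}

The following is due to Inose \cite{In}; compare \cite[\S2]{KK}. We include the calculation because we need both the field of definition and the effect on differentials.

\begin{Lemma}\label{Lem:Inose}
Let $E_i=E(a_i,b_i)$, $i=1,2$, be elliptic curves over a field $K$ of characteristic zero, with $a_1a_2\neq0$. Consider the elliptic surface
\begin{equation}\label{eq:Inose}
E\Bigl(a_1a_2,\;\, b_1b_2+\frac12\Bigl(t+\frac{d_1d_2}{t}\Bigr)\Bigr)
\end{equation}
over the $t$-line. There is a dominant rational map over $K$ from $E_1\times E_2$ to this surface, under which $dt/t\wedge dx/y$ pulls back to $\omega_1\wedge\omega_2$ times a nonzero absolute constant.
\end{Lemma}

\emph{Proof:}
Write $E_i$ as $3y_i^2=g_i(x_i)$ and put $w=y_1/y_2$. Then $(x_1,x_2)$ lies on the plane cubic $g_1(x_1)=w^2g_2(x_2)$ over $K(w)$, and
\[
\omega_1\wedge\omega_2=6\,dw\wedge dx_2/g_1'(x_1).
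\]
To find the Jacobian of the cubic, adjoin $\rho=w^{1/3}$ and put
\[
s=x_1-\rho^2x_2,\quad r=x_1+\rho^2x_2,\quad \alpha=a_1,\quad \beta=\rho^4a_2,\quad c=b_1-w^2b_2 .
\]
The cubic becomes $3sr^2-6(\alpha-\beta)r+s^3-6(\alpha+\beta)s+8c=0$. With $u=sr-(\alpha-\beta)$ this reads
\[
-3u^2=s^4-6(\alpha+\beta)s^2+8cs-3(\alpha-\beta)^2 .
\]
The quartic has the invariants $I=12\alpha\beta$ and $J=4(\alpha^3+\beta^3-c^2)$. So its Jacobian is $-3Y^2=4X^3-IX-J$, and $ds/u$ corresponds to $\pm dX/Y$. We have
\[
c^2-\alpha^3-\beta^3=d_1-2w^2b_1b_2+w^4d_2 .
\]
Hence the substitution $X=-\rho^2x$, $Y=2wy$, $t=-d_2w^2$ gives \eqref{eq:Inose}. It turns $dx_2/g_1'(x_1)$ into an absolute constant times $w^{-1}dx/y$.

The $j$-invariant of \eqref{eq:Inose} is not constant, so its only automorphisms are $\pm1$. The isomorphism with the Jacobian of the cubic, found over an extension of degree three, is therefore defined over $K(w)$. Finally we map the cubic to its Jacobian by $P\mapsto 3P-(\text{line section})$, which multiplies the differential by $3$.
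\qed

\section{The main technique}
\label{s:tech}

We call $S\to C$ a \emph{tower} if it is a composite of flat families of plane conics, each of whose generic fibres is smooth and has a rational point. Then $S$ is geometrically integral, Gorenstein and rational over $\Q$, and $H^i(S,\OO_S)=0$ for $i>0$. A fibre product of towers over $C$ is again a tower.

A \emph{datum} $\D$ of \emph{type} $(w,\varepsilon)\in\Z^2$ consists of a tower $S$ and sections
\[
a\in H^0(S,L^4\otimes\M_{4w}),\quad b\in H^0(S,L^6\otimes\M_{6w}),
\qquad L=\omega_{S/C}^{-1}\otimes\omega_C^{-\varepsilon},
\]
such that $a$ and $d=b^2-a^3$ are not identically zero.

Trivialize $\omega_C$ generically by $dz$, and $\omega_{S/C}$ by a rational section $\theta$. Then $a,b$ become rational functions on $S$. The curve $E(a,b)$ defines a variety $V$ over $\Q(z)$, up to birational equivalence, with a top form $\Omega=\theta\wedge dx/y$. The pair $(V,\Omega)$ does not depend on $\theta$. For type $(0,1)$ we have $L=\omega_S^{-1}$. This is the setting of Lemma \ref{Lem:CY}, with $\Omega_X=dz\wedge\Omega$.

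\subsection{Twisting}
If $\D$ has type $(w,\varepsilon)$, then by Lemma \ref{Lem:psi} the sections $\psi^2a$ and $\psi^3b$ form a datum $\D^\psi$ of type $(w-m,\varepsilon+1)$. Its variety $V^\psi$ is the quadratic twist of $V$ by $h^{-1}$, and its form is $\sqrt h\,\Omega$.

\subsection{The conic bundle}
\label{ss:conic}
Let $S_0$ be a tower with sections $a\neq0$ and $b$ as above, and assume that $6wR$ is integral. Put $\Lambda=L^6\otimes\M_{6w}$. By our assumption
\[
\Lambda^2=L^{12}\otimes\M_{12w}.
\]
Let $\delta\neq0$ be a section of this sheaf. Consider the $\PP^2$-bundle over $S_0$ whose coordinates $s$ and $t,t'$ are sections of $\OO(1)$ and $\OO(1)\otimes\Lambda$, respectively. In it we define
\[
S:\;\; tt'=\delta s^2 .
\]
This is a tower. Adjunction gives $\omega_{S/S_0}=\OO(-1)$, generated by $dt/t$ where $s=1$. Hence
\begin{equation}\label{eq:step}
as^4,\qquad \bigl(bs+\tfrac12(t+t')\bigr)s^5
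\end{equation}
is a datum on $S$, again of type $(w,\varepsilon)$.

\subsection{Products}
Let $\D_1,\D_2$ be data such that $6(w_1+w_2)R$ is integral. We apply \ref{ss:conic} to
\[
S_0=S_1\times_CS_2,\qquad (a,b,\delta)=(a_1a_2,\,b_1b_2,\,d_1d_2).
\]
The result is a datum $\D_1*\D_2$ of type $(w_1+w_2,\varepsilon_1+\varepsilon_2)$. Lemma \ref{Lem:Inose}, applied over the function field of $S_0$, gives a dominant rational map $V_1\times V_2\dashrightarrow V$ over $\Q(z)$. It is generically finite and pulls $\Omega$ back to a nonzero constant multiple of $\Omega_1\wedge\Omega_2$.

\begin{Proposition}\label{Prop:prod}
Let $\D$ be a datum of type $(1,0)$. There is a datum of type $(0,1)$ whose Weierstrass model $X$ receives a dominant, generically finite rational map over $\Q(z)$ from
\[
Y=V^\psi\times V^{m-1}.
\]
It pulls $\Omega_X$ back to a nonzero constant multiple of $\Omega_Y=\sqrt h\,dz\wedge\Omega\wedge\dots\wedge\Omega$.
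\end{Proposition}

\emph{Proof:}
A product is defined whenever $w_1+w_2$ is even. The datum $\D^\psi$ has $w=1-m$. For odd $m$, multiply it successively by $(m-1)/2$ copies of $\D*\D$. For even $m$, multiply $\D^\psi*\D$ by $(m-2)/2$ copies of $\D*\D$. In both cases we reach type $(0,1)$.
\qed

\section{Families of K3 surfaces}
\label{s:fam}

\begin{Proposition}\label{Prop:K3}
For each group $\Gamma$ of Section \ref{s:forms} there is a datum of type $(1,0)$ with the following properties.
\begin{enumerate}
\item[(i)] $V$ is birational to a K3 surface over $\Q(z)$ of geometric Picard number at least $19$, and $\Omega$ is its holomorphic $2$-form.
\item[(ii)] As functions of $z$, the periods of $\Omega$ span $z'\cdot(\C+\C\tau+\C\tau^2)$.
\end{enumerate}
\end{Proposition}

The proof occupies this section. The K3 surfaces themselves are not new; the family for $\Gamma_6^*$ is one of the families of twists studied by Besser and Livn\'e \cite{Be,BL}. What we need is that their coefficients are holomorphic modular forms of weights $8$ and $12$.

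\subsection{The groups $\Gamma_0^+(N)$ for $N\neq2$}
\label{ss:Fricke}
Here $6R$ is integral. We apply \ref{ss:conic} to $S_0=C$ and
\[
a=E_4(\tau)E_4(N\tau),\quad b=E_6(\tau)E_6(N\tau),\quad \delta=1728^2\Delta(\tau)\Delta(N\tau).
\]
These are forms on $\Gamma_0^+(N)$ of weights $8$, $12$ and $24$. The surface $V$ is Inose's K3 surface \eqref{eq:Inose} for the isogenous curves with periods $\tau$ and $N\tau$. The change from $d\tau$ to $dz$ multiplies $\Omega$ by $z'$. So (i) and (ii) follow from Lemma \ref{Lem:Inose}.

\subsection{Triangle groups}
For the other two groups we take $S=C\times\PP^1$ and $\theta=dt$. A datum of type $(1,0)$ is then a pair of polynomials in $t$ of degrees at most $8$ and $12$, with coefficients in $H^0(\M_4)$ and $H^0(\M_6)$.

We place the points with $e_P>1$ at $z=0,1,\infty$, with $e_1=2$ and $e_\infty=4$. Consider the hypergeometric equation with exponent differences $1/e_P$, and let $W$ be its Wronskian. A ratio of two solutions is a M\"obius transform of $\tau$. Hence for each nonzero solution $F$ we have
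\[
F^2/W=z'p(\tau),\qquad 0\neq p\in\C+\C\tau+\C\tau^2 .
\]
The adjoint representation of $\Gamma$ is irreducible, so the analytic continuations of this function span the space in (ii). By (i), the periods span a space of dimension at most three. To prove (ii) it therefore suffices to exhibit $F^2/W$ as a linear combination of periods. We shall use Clausen's formula
\[
{}_2F_1(\alpha,\beta;\alpha+\beta+\tfrac12;z)^2
={}_3F_2(2\alpha,2\beta,\alpha+\beta;\,2\alpha+2\beta,\alpha+\beta+\tfrac12;\,z).
\]

\subsection{The group $\Gamma_0^+(2)$}
We have $R=[0]+\frac12[1]+\frac34[\infty]$. Put $A_2=z^{-2}(1-z)^{-1}(dz)^2$. Then $A_2\in H^0(\M_2)$ and $zA_2^2\in H^0(\M_4)$. With $\sigma=-(t-1)^2/(4t)$ we set
\[
a=A_2^2\,t^4\bigl(1-\tfrac34z\sigma\bigr),\qquad b=A_2^3\,t^6\bigl(1-\tfrac98z\sigma\bigr).
\]
Then $d=\frac{27}{64}A_2^6t^{12}(z\sigma)^2(z\sigma-1)$. The surface is a K3 surface with fibres $III^*$, $III^*$, $I_4$ at $t=0,\infty,1$. These contribute $7+7+3$ to the Picard number, which proves (i).

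Over $\C$ the curve $E(1-\frac34u,1-\frac98u)$ is $y^2=x(x^2+2x+u)$, and its vanishing period at $u=0$ is a constant times ${}_2F_1(\frac14,\frac34;1;u)$. Put $u=z\sigma$ and integrate over $|t|=1$. The constant term of $\sigma^n$ is $(\frac12)_n/n!$. So up to a constant we obtain the period
\[
z(1-z)^{1/2}\,{}_3F_2(\tfrac14,\tfrac34,\tfrac12;1,1;z).
\]
This is $F^2/W$ for $F={}_2F_1(\frac18,\frac38;1;z)$, whose exponent differences are $0,\frac12,\frac14$.

\subsection{The group $\Gamma_6^*$}
We have $R=\frac56[0]+\frac12[1]+\frac34[\infty]$. The sheaves $\M_4$ and $\M_6$ are generated by
\[
A_4=\frac{(dz)^4}{z^3(z-1)^2},\qquad A_6=\frac{(dz)^6}{z^5(z-1)^3}.
\]
We set
\[
a=A_4\,t^3(t-1)^2,\qquad b=A_6\,t^4(t-1)^3,
\]
so that $a^3/b^2=zt$. This is a K3 surface with fibres $IV^*$, $I_0^*$, $III^*$, $I_1$ at $t=0,1,\infty,1/z$. They contribute $6+4+7$ to the Picard number, which proves (i).

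The function $b^{-1/6}\,{}_2F_1(\frac1{12},\frac7{12};\frac23;a^3/b^2)$ is a linear combination of periods of $E(a,b)$. For $|z|<1$ we integrate it over $0<t<1$. The fibres at both ends are simply connected, so the result is a linear combination of periods of $\Omega$. By the beta integral it is a nonzero constant times
\[
z^{5/6}(z-1)^{1/2}\,{}_3F_2(\tfrac1{12},\tfrac7{12},\tfrac13;\tfrac23,\tfrac56;z).
\]
This is $F^2/W$ for $F={}_2F_1(\frac1{24},\frac7{24};\frac56;z)$, whose exponent differences are $\frac16,\frac12,\frac14$. Proposition \ref{Prop:K3} follows.

\section{Proof of Theorem \ref{thm1}}
\label{s:proof1}

Choose $\Gamma$ and $\chi$ by Lemma \ref{Lem:group}, and apply Proposition \ref{Prop:prod} to the datum of Proposition \ref{Prop:K3}. We obtain a dominant rational map $Y\dashrightarrow X$ between varieties of dimension $2m+1=k-1$ over $\Q$.

Let $U\subset C$ be a small affine open subset over $\Q$, on which $V$ and $V^\psi$ extend to smooth projective families of K3 surfaces. Let $\TT$ be the orthogonal complement of the geometric generic N\'eron--Severi group in the second cohomology of the first family. By Proposition \ref{Prop:K3} it has rank three, and $\TT_\C$ is the local system of the adjoint representation of $\Gamma$.

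\subsection{The singularities}
The local system $\TT_\C$ is irreducible, so its flat hermitian form is unique up to a scalar. By (ii) the integral of $|\Omega|^2$ over a fibre is thus a constant times $|z'|^2(\mathrm{Im}\,\tau)^2$. Hence
\[
\int_{Y(\C)}|\Omega_Y|^2=\text{const}\cdot\int_{\Gamma\backslash\mathbb H}|f|^2(\mathrm{Im}\,\tau)^{k-2}\,|d\tau|^2<\infty .
\]
Therefore $\Omega_X$ is square integrable, and $X$ is a Calabi--Yau variety by Lemma \ref{Lem:CY}.

\subsection{The Hodge structure}
Let $\TT_m\subset\TT^{\otimes m}$ be the summand of symmetric trace-free tensors. It has rank $2m+1$ and contains $\Omega^{\otimes m}$. The involution $y\mapsto-y$ acts by $-1$ on $\TT$. So the twist $\VV$ of $\TT_m$ by the character of $\sqrt h$ is a direct summand of the fibre cohomology $R^{2m}$ of $Y_U\to U$. It contains the whole part of type $(2m,0)$. These local systems have $\ell$-adic counterparts on $U$, defined over $\Q$. With $\iota:U\to C$ the inclusion, put
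\[
M=H^1(C,\iota_*\VV).
\]
By Zucker \cite{Zu}, $M$ is pure of weight $k-1$, and it is the lowest weight part of $H^1(U,\VV)$. The function $\sqrt h$ transforms by $\chi$, so $M_\C$ is the parabolic cohomology of $\Gamma$ with coefficients in $\Sym^{k-2}\otimes\chi$. The Eichler--Shimura isomorphism gives
\begin{equation}\label{eq:ES}
M_\C\cong S_k(\Gamma,\chi)\oplus\overline{S_k(\Gamma,\chi)} .
\end{equation}
In particular $M$ has rank two.

The fibres of $Y_U$ have no odd cohomology, so $H^{k-1}(Y_U)=H^1(U,R^{2m})$. Pull-back, restriction and projection define maps
\[
H^{k-1}(\tilde X)\to H^{k-1}(\tilde Y)\to H^1(U,R^{2m})\to H^1(U,\VV).
\]
By weights the composite takes values in $M$, and it is a morphism of realizations. Holomorphic top forms inject into the cohomology of any dense Zariski open subset. Moreover, the complement of $\VV$ in $R^{2m}$ contributes nothing to the step $F^{k-1}$ of the Hodge filtration. So $\Omega_X$ has nonzero image in $M$. It follows that $M$ has type $(k-1,0),(0,k-1)$ and is simple. By Lemma \ref{Lem:split}, $X$ realizes $M$.

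\subsection{The Galois representation}
\label{ss:Galois}
Pull back to the curve $X'$ of Lemma \ref{Lem:group}. Away from cusps and elliptic points it carries the adjoint $\ell$-adic sheaf of rank three; let $\Ad$ be its Tate twist of weight two. On a modular curve, $\Ad$ is the symmetric square of $H^1$ of the universal elliptic curve. Define $\Ad_m$ like $\TT_m$. By Deligne \cite{De} for modular curves, and by Ohta \cite{Oh} and Carayol \cite{Ca} for Shimura curves, the $f$-isotypic part of $H^1(X'_{\bar\Q},\iota_*\Ad_m)$ is $\varrho_f$.

The sheaves $\TT$ and $\Ad$ on $X'$ are geometrically isomorphic and absolutely irreducible. Hence they differ by a character of $\mathrm{Gal}(\bar\Q/\Q)$. This character is quadratic, because $\TT(1)$ and $\Ad(1)$ are orthogonal. As the rank is three and $\det\Ad(1)$ is trivial, it equals $\det\TT(1)$. So it does not depend on $\ell$, by the Weil conjectures for the fibres. On $X'$ the function $h$ is a rational constant times a square. Therefore $\VV\cong\Ad_m\otimes\eta$ on $X'$, for a quadratic character $\eta$ of $\mathrm{Gal}(\bar\Q/\Q)$ independent of $\ell$.

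Pull-back embeds $M\otimes\Q_\ell$ into $H^1(X'_{\bar\Q},\iota_*\Ad_m)\otimes\eta$. By \eqref{eq:ES} and multiplicity one, the image is the $f$-isotypic part. Thus $M\otimes\Q_\ell\cong\varrho_f\otimes\eta$. Replacing $h$ by $ch$ with $c\in\Q^*$ multiplies $\eta$ by the character of $\Q(\sqrt c)$. So we obtain $f$ and all its quadratic twists, and Theorem \ref{thm1} is proved.

\begin{Example}[Level one]
Let $f=\Delta E_4^uE_6^v$ with $u\in\{0,1,2\}$ and $v\in\{0,1\}$, so that $m=5+2u+3v$. Put $z=1728/j$. After rescaling $t$, the surface of \ref{ss:Fricke} is the twist by $E_4$ of $E(1,1+z(s-1)^2/(2s))$. Since $6R$ is integral, we may multiply the factors one at a time. Define
\[
c_i=1+z\,\frac{(s_i-1)^2}{2s_i},\qquad b_1=c_1,\qquad
b_i=b_{i-1}c_i+\frac12\Bigl(t_i+\frac{(b_{i-1}^2-1)(c_i^2-1)}{t_i}\Bigr).
\]
With $z'=q\,dz/dq=zE_6/E_4$, the total twist is by $E_4^m(z'/f)^2=1728^2(1-z)^{1-v}$. Hence $X$ is birational to the hypersurface
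\[
3(1-z)^{1-v}y^2=x^3-3x+2b_m
\]
in the variables $x,y,z,s_1,\dots,s_m,t_2,\dots,t_m$. Here $h$ is a square, and Lemma \ref{Lem:Inose} shows that $X$ is dominated over $\Q$ by the $(k-2)$-fold fibre power of $E(E_4/z'^2,E_6/z'^3)$. In particular $\eta$ is trivial. This map is the analogue of the modular parametrization of an elliptic curve.
\end{Example}

\begin{Remark}
Here is a numerical check, which is not used in the proofs. Modulo $17$ the Hasse invariant of $E(1,b)$ is $1+10(b^2-1)$. It becomes multiplicative on taking constant terms in the variables $t_i$ and $s_i$. For $k=16$ the Cartier operator therefore acts on $\Omega_X$ by the coefficient of $z^{16}$ in $(1-z)^8(1+7z)^{14}$, which is $7$. Indeed $a_{17}(\Delta E_4)=1646527986\equiv7\bmod17$.
\end{Remark}

\section{A symmetric form of the construction}
\label{s:sym}

For Theorem \ref{thm2} we have to work over a symmetric power of the $j$-line. This requires a model of the iterated pencil that does not depend on the order of the elliptic curves. We obtain it by factoring $2\times2$ polynomial matrices, a device familiar from integrable spin chains.

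Fix $r\geq2$. Let $\mathcal G$ be the affine space of binary forms $\alpha,\delta$ of degree $r$ and $\beta,\gamma$ of degree $r-1$ in $\xi_0,\xi_1$. Let $\mathcal P$ be the space of binary forms of degree $2r$. We put $\xi_i=\lambda_i^2$ and view a point of $\mathcal G$ as a matrix
\[
G(\lambda)=\begin{pmatrix}\alpha&\lambda_0\lambda_1\beta\\ \lambda_0\lambda_1\gamma&\delta\end{pmatrix},
\qquad \det G=\alpha\delta-\xi_0\xi_1\beta\gamma\in\mathcal P .
\]
The torus $\mathbb G_m^2$ acts by $(\mu\alpha,\nu\beta,\nu^{-1}\gamma,\mu^{-1}\delta)$. It preserves $\det G$ and the function
\[
b(G)=(\alpha\delta+\beta\gamma)(1,1).
\]
The fibres of $\det$ carry the relative volume form $\vol_{\mathcal G}/\vol_{\mathcal P}$. Contracting it with the two generators of the action gives a form $\Theta$ on the quotients of the fibres.

\subsection{The base}
Let $\Lambda$ be a line bundle on $\PP^g$, and let $D$ be a binary form of degree $2r$ with coefficients in $H^0(\PP^g,\Lambda)$. We regard $\alpha$ and $\beta$ as points of $\PP^r$ and $\PP^{r-1}$. Over $\PP^g\times\PP^r\times\PP^{r-1}$, consider the $\PP^{2r+1}$-bundle whose coordinates $s$, $\delta$ and $\gamma$ are sections of
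\[
\OO(1),\qquad \OO(1)\otimes\Lambda\otimes\OO_{\PP^r}(-1),\qquad \OO(1)\otimes\Lambda\otimes\OO_{\PP^{r-1}}(-1).
\]
Comparing coefficients in
\begin{equation}\label{eq:SD}
\alpha\delta-\xi_0\xi_1\beta\gamma=sD
\end{equation}
gives $2r+1$ equations, each a section of $\OO(1)\otimes\Lambda$. They define a subscheme $S$. The function $b(G)$ is also a section of $\OO(1)\otimes\Lambda$.

\begin{Lemma}\label{Lem:base}
Assume that neither $\xi_0$ nor $\xi_1$ divides $D$. Then $S$ is a geometrically integral, rational, local complete intersection of relative dimension $2r-1$ over $\PP^g$. Its generic fibre is geometrically integral, and $H^i(S,\OO_S)=0$ for $i>0$. Moreover $\omega_{S/\PP^g}=\OO(-1)$, generated by $\Theta$ where $s=1$.
\end{Lemma}

\emph{Proof:}
We first show that every fibre has dimension at most $2r-1$. If $\delta\neq0$, then $\beta$ and $(\gamma:s)$ determine the product $\alpha\delta$, and hence the point up to finitely many choices. They vary in dimension $(r-1)+r$. If $\delta=\gamma=0$, only $\alpha$ and $\beta$ can vary. If $\delta=0\neq\gamma$, there are finitely many choices for $(\beta,\gamma,s)$. So $S$ is a local complete intersection, flat over $\PP^g$.

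In the geometric generic fibre, suppose that $\alpha$ and $\xi_0\xi_1\beta$ have a common zero. Then either $s=0$, or $\beta$ vanishes at a zero of $D$. In both cases $\delta\neq0$, and the count above gives dimension at most $2r-2$. If there is no common zero, then \eqref{eq:SD} has a unique solution $(\gamma:\delta:s)$, by Sylvester's resultant matrix. So the generic fibre has a dense open subscheme that is isomorphic to an open subset of $\PP^r\times\PP^{r-1}$. Being Cohen--Macaulay, the fibre is geometrically integral, and by flatness so is $S$. This also proves rationality.

The sheaves $\OO(-i)$ with $1\leq i\leq2r+1$ have no cohomology on $\PP^{2r+1}$. So the Koszul complex gives the vanishing of $H^i(S,\OO_S)$. The relative anticanonical sheaf of the ambient space over $\PP^g$ is $\OO(2r+2)\otimes\Lambda^{2r+1}$. The last claim now follows by adjunction.
\qed

\subsection{Factorization}
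Consider $2r$ matrices
\[
g_i=\begin{pmatrix}p_i\lambda_0&q_i\lambda_1\\ q_i'\lambda_1&p_i'\lambda_0\end{pmatrix},
\qquad \det g_i=p_ip_i'\,\xi_0-q_iq_i'\,\xi_1 .
\]
Their product $G=g_1\cdots g_{2r}$ lies in $\mathcal G$. Fix linear forms $\ell_i=P_i\xi_0-Q_i\xi_1$ with $P_iQ_i\neq0$. The tuples with $\det g_i=\ell_i$ form a torus $\mathcal T$ with coordinates $p_i,q_i$.

The diagonal matrices $h_0,\dots,h_{2r}\in\SL_2$ act by $g_i\mapsto h_{i-1}g_ih_i^{-1}$. The quotient of $\mathcal T$ is the torus with coordinates
\[
e_i=p_{i-1}q_{i-1}'p_iq_i\qquad(2\leq i\leq 2r).
\]
The \emph{inner} factors $h_1,\dots,h_{2r-1}$ fix $G$, while $h_0$ and $h_{2r}$ act on $G$ through $\mathbb G_m^2$.

\begin{Lemma}\label{Lem:jac}
Under the multiplication map, $\Theta$ pulls back to $c\bigwedge_i de_i/e_i$, where $c\neq0$ does not depend on the $\ell_i$.
\end{Lemma}

\emph{Proof:}
Call $G$ \emph{good} if $G(\lambda)\neq0$ for all $\lambda\in\PP^1$.

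\emph{The map $\det$ is smooth at a good $G$.} One of $\alpha,\delta$ is nonzero, say $\alpha$. Modulo multiples of $\alpha$, the space $\mathcal P$ consists of the sections of $\OO(2r)$ on the scheme $\{\alpha=0\}$ of length $r$. Forms of degree at least $r-1$ induce all sections on this scheme. So the image of the differential contains the ideal generated there by $\delta$, $\xi_0\xi_1\beta$ and $\xi_0\xi_1\gamma$. This is the unit ideal.

\emph{A general point of $\mathcal T$ has a good product.} We only have to consider the finitely many zeros $\lambda$ of the $\ell_i$. There all entries of all $g_i(\lambda)$ are nonzero. If $g_1\cdots g_{i-1}$ is nonzero at $\lambda$, then so is $g_1\cdots g_{i-1}hg_i$ for general diagonal $h\in\SL_2$. The claim follows by induction.

\emph{The product is good outside codimension two in $\mathbb A^{8r}$.} If $G(\lambda)=0$, then either some $g_i(\lambda)$ vanishes, which happens in codimension two, or two of the $\det g_i$ have a common zero. For each pair of indices the latter condition defines an irreducible hypersurface. It contains some of the tori $\mathcal T$, so its general point has a good product.

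Now let $\mathcal L=\mathbb A^{4r}$ be the space of all tuples $(\ell_i)$, and put
\[
Z=\{(G,\ell):\; G\text{ good},\; \det G=\ell_1\cdots\ell_{2r}\}.
\]
This is smooth of dimension $6r+1$, with volume form $(\vol_{\mathcal G}/\vol_{\mathcal P})\wedge\vol_{\mathcal L}$. We pull this form back along $(g_i)\mapsto(G,(\det g_i))$. The map is invariant under the inner torus, which has dimension $2r-1$ and acts freely where all $g_i\neq0$. Hence the pull-back is a function $J$ times the contraction of $\vol_{\mathbb A^{8r}}$ with the generators of the inner torus.

The function $J$ is regular outside codimension two, so it is a polynomial. Scaling one $g_i$ by $\kappa$ preserves $\vol_{\mathcal G}/\vol_{\mathcal P}$, and it multiplies both $\vol_{\mathcal L}$ and $\vol_{\mathbb A^{8r}}$ by $\kappa^4$. So $J$ is constant.

For a general tuple, the kernel of $G$ at a zero of $\ell_{2r}$ is that of $g_{2r}$. Together with $\ell_{2r}$ it determines $g_{2r}$ up to the action of $h_{2r-1}$. By induction, the general fibre of our map is an orbit of the inner torus. Hence the image has dimension $6r+1$, and $J\neq0$.

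Finally we divide by $\vol_{\mathcal L}$ and restrict to $\mathcal T$, where $\vol_{\mathbb A^{8r}}/\vol_{\mathcal L}$ is $\pm\bigwedge_i(dp_i/p_i\wedge dq_i/q_i)$. Contracting with the generators of $h_0$ and $h_{2r}$ gives the lemma.
\qed

\begin{Proposition}\label{Prop:sym}
Let $E_i=E(a_i,b_i)$, $1\leq i\leq 2r$, be elliptic curves over a field $K$ of characteristic zero. Suppose that $a_i^3=\sigma_i^2$ with $\sigma_i\in K^*$, and put
\[
\ell_i=\tfrac12(b_i+\sigma_i)\xi_0-\tfrac12(b_i-\sigma_i)\xi_1,\qquad D=\ell_1\cdots\ell_{2r}.
\]
Then $E_1\times\dots\times E_{2r}$ admits a dominant rational map over $K$ to the fibration $E(a_1\cdots a_{2r},b(G))$ over $\{\det G=D\}/\mathbb G_m^2$. It pulls $\Theta\wedge dx/y$ back to $\omega_1\wedge\dots\wedge\omega_{2r}$ times a nonzero constant that depends only on $r$.
\end{Proposition}

\emph{Proof:}
We have $4P_iQ_i=d_i\neq0$. Evaluate all matrices at $\lambda=(1,1)$. For a $2\times2$ matrix $A$ put $b(A)=A_{11}A_{22}+A_{12}A_{21}$ and
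\[
d(A)=b(A)^2-(\det A)^2=4A_{11}A_{12}A_{21}A_{22}.
\]
Then $b(g_i)=b_i$, $\det g_i=\sigma_i$ and $d(g_i)=d_i$. For $A=g_1\cdots g_{i-1}$, direct multiplication gives
\[
b(Ag_i)=b(A)\,b_i+\frac12\Bigl(t_i+\frac{d(A)\,d_i}{t_i}\Bigr),\qquad t_i=4A_{11}A_{21}p_iq_i .
\]
This is the recursion \eqref{eq:Inose}. The ratio $t_i/e_i$ is a nonzero invariant function of $g_1,\dots,g_{i-1}$, hence a function of $e_2,\dots,e_{i-1}$. So the $t_i$ are birational coordinates on the quotient of $\mathcal T$, and $\bigwedge dt_i/t_i=\bigwedge de_i/e_i$.

Applying Lemma \ref{Lem:Inose} $2r-1$ times, we map $\prod E_i$ onto the fibration $E(\prod a_i,b(G))$ over this quotient. We then compose with the multiplication map. Lemma \ref{Lem:jac} gives the formula for the forms. As the pull-back is nonzero and the target is irreducible by the proof of Lemma \ref{Lem:base}, the map is dominant.
\qed

\section{Proof of Theorem \ref{thm2}}
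\label{s:proof2}

Write $k=2m+2=12g+4u+6v$ with $u\in\{0,1,2\}$ and $v\in\{0,1\}$, and put $f_0=\Delta^gE_4^uE_6^v$. The forms $f_0,jf_0,\dots,j^{g-1}f_0$ are a basis of $S_k(\SL_2(\Z))$. Let $j'=q\,dj/dq=-E_4^2E_6/\Delta$, and define elements of $\Q(j)$ by
\[
A=E_4/j'^{\,2},\qquad B=E_6/j'^{\,3},\qquad \phi=f_0/j'^{\,m+1}.
\]
Let $W$ be the $2m$-fold fibre power of $E(A,B)$ over the $j$-line. This is a Kuga--Sato variety, and the basis above corresponds to its holomorphic top forms
\[
\eta_l=j^{\,l-1}\phi\,dj\wedge\omega_1\wedge\dots\wedge\omega_{2m},\qquad 1\leq l\leq g .
\]

\subsection{The variety}
For the curve $E(A,B)$, the two choices $\pm\sigma$ in Proposition \ref{Prop:sym} give two linear forms with product
\[
Q=\tfrac14(B^2-A^3)(\xi_0-\xi_1)^2-A^3\xi_0\xi_1 .
\]
We have
\[
\frac{A^{2m}}{\phi^4}=E_4^{2m}\Bigl(\frac{j'}{f_0}\Bigr)^4,\qquad
\frac{Q^m}{\phi^6}=\bigl(-432\Delta(\xi_0-\xi_1)^2-E_4^3\xi_0\xi_1\bigr)^m\Bigl(\frac{j'}{f_0}\Bigr)^6 .
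\]
The form $j'/f_0=-E_4^{2-u}E_6^{1-v}/\Delta^{g+1}$ is holomorphic on the upper half plane, with a pole of order $g+1$ at the cusp. So these two expressions are polynomials in $j$, of degrees at most $4(g+1)$ and $6(g+1)$.

Take $g$ variables $j_1,\dots,j_g$, and put $r=gm$ and
\[
a=\prod_{i=1}^g\frac{A^{2m}}{\phi^4}(j_i),\qquad D=\prod_{i=1}^g\frac{Q^m}{\phi^6}(j_i).
\]
These are polynomials in the elementary symmetric functions $z_1,\dots,z_g$ of the $j_i$, of total degrees at most $4(g+1)$ and $6(g+1)$. We trivialize $\omega_{\PP^g}=\OO(-g-1)$ by $dz_1\wedge\dots\wedge dz_g$. Then $a$ is a section of $\omega_{\PP^g}^{-4}$, and $D$ has coefficients in $\Lambda=\omega_{\PP^g}^{-6}$.

Let $S$ be defined by \eqref{eq:SD}. By Lemma \ref{Lem:base} we have $\omega_S^{-1}=\omega_{\PP^g}^{-1}\otimes\OO(1)$. Hence
\[
as^4\in H^0(S,\omega_S^{-4}),\qquad b(G)s^5\in H^0(S,\omega_S^{-6}).
\]
Let $X$ be the corresponding Weierstrass model. Its dimension is $g+2r=g(k-1)$.

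Let $W'\to W$ be the double cover obtained by adjoining $\sqrt A$. We apply Proposition \ref{Prop:sym} to $2m$ copies of each curve $E(A(j_i),B(j_i))$, taking $m$ copies for each sign of $\sigma$. To pass from $\prod Q^m(j_i)$ to $D$, we rescale $(\gamma,\delta)$ by $\prod\phi(j_i)^{-6}$. This preserves $\Theta$, since both $(\gamma,\delta)$ and $D$ have $2r+1$ coefficients. Together with the factor in $a$, it multiplies $dx/y$ by $\prod\phi(j_i)$.

We obtain a dominant rational map $(W')^g\dashrightarrow X$ over $\Q$. In particular $X$ has smooth generic fibre over $S$. The form $dz_1\wedge\dots\wedge dz_g$ contributes the Vandermonde determinant of the $j_i$. So $\Omega_X$ pulls back to a nonzero constant times the pull-back of the form
\begin{equation}\label{eq:det}
\sum_{\pi\in\mathfrak S_g}\mathrm{sgn}(\pi)\,\eta_{\pi(1)}\boxtimes\dots\boxtimes\eta_{\pi(g)}
\end{equation}
on $W^g$. This form is square integrable, because the $\eta_l$ come from cusp forms. By Lemma \ref{Lem:CY}, $X$ is a Calabi--Yau variety.

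\subsection{The realization}
Let $H$ be the parabolic cohomology of the $j$-line with coefficients in $\Sym^{k-2}$. By \cite{De} there is a morphism of realizations $H^{k-1}(\tilde W)\to H$ that sends the $\eta_l$ to a basis of $H^{k-1,0}$. The space $H$ is free of rank two over the rational Hecke algebra $\mathbf T$, and over $\bar\Q_\ell$ it is the direct sum of the $\varrho_{f_i}$.

Let $M\subset\bigwedge^gH$ be the direct summand on which $\mathbf T^*$ acts through the norm to $\Q^*$. It has rank $2^g$ and Galois representation $\varrho_{f_1}\otimes\dots\otimes\varrho_{f_g}$, and $M_\C$ contains $\bigwedge^gH^{k-1,0}$. By Ribet \cite{Ri}, for almost all $\ell$ the Galois image on $H\otimes\Q_\ell$ contains an open subgroup of $\SL_2(\mathbf T\otimes\Q_\ell)$. So $M\otimes\Q_\ell$ is irreducible for these $\ell$, and $M$ is simple.

Put $n=g(k-1)$. Pull-back to $(W')^g$, push-forward to $W^g$ and the K\"unneth projection give a morphism
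\[
H^n(\tilde X)\to H^n(\tilde W^g)\to H^{\otimes g}\to M .
\]
By \eqref{eq:det} it sends $\Omega_X$ to a nonzero multiple of $\eta_1\wedge\dots\wedge\eta_g$. Hence $X$ realizes $M$ by Lemma \ref{Lem:split}. The trace of Frobenius at $p$ on $M$ is $\prod_i a_p(f_i)=\det(T_p\mid S_k(\SL_2(\Z)))$. This proves Theorem \ref{thm2}.

\end{document}
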